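\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bB}{{\bf B}}
\newcommand{\EXP}{{\rm EXP}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Splitting and shifting theorems for Finsler geodesics\\ by a hyperbolic rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G.~Lu's shifting theorems and splitting lemmas for the energy of a Finsler metric, at a geodesic and at the orbit of a closed geodesic. The splitting homeomorphism multiplies the positive component of a curve by a number and the negative component by its reciprocal. This number is found from one estimate and the intermediate value theorem. The same map works for the $H^1$ and the $C^1$ topology, and it commutes with time shifts and with iteration. The proof uses no modified Lagrangian, no stability theorem for critical groups, no earlier splitting lemma and no broken geodesics.
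\end{abstract}

\tableofcontents

\section{Introduction and results}

Consider a smooth manifold $M$ with a $C^k$ {\bf Finsler metric} $F$, where $5\le k\le\infty$. Thus $L=F^2$ is positively homogeneous of degree two on the fibers of $TM$, and off the zero section it is positive, of class $C^k$, and has a positive definite fiberwise Hessian. Let $N$ be either a product $M_0\times M_1$ of two submanifolds of $M$ or the diagonal $\triangle_M$, and put $I=[0,1]$ or $I=S^1=\R/\Z$ accordingly. We write $\Lambda$ for the Hilbert manifold of $H^1$-curves $\gamma:I\to M$ with $(\gamma(0),\gamma(1))\in N$, and $\cX\subset\Lambda$ for the Banach manifold of those that are $C^1$ on $I$. The energy
$$
\cL:\Lambda\to\R,\qquad \cL(\gamma)=\int_0^1L(\gamma,\dot\gamma)\,dt,
$$
is $C^1$ with a locally Lipschitz differential, and its nonconstant critical points are $C^k$ geodesics of constant speed \cite{Me,CJM3}. We fix such a point $\gamma_0$ and put $c=\cL(\gamma_0)>0$.

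In general $\cL$ is not twice differentiable \cite{AS}, so the splitting lemma of Gromoll and Meyer \cite{GM1} does not apply. The classical remedy is to pass to spaces of broken geodesics \cite{Ra,BL}. This gives a shifting theorem in terms of a characteristic manifold in the approximating space, but no normal form on $\Lambda$ or on $\cX$. For fixed endpoints, Caponio, Javaloyes and Masiello proved a splitting lemma on $\cX$ \cite{CJM1}, and they compared the critical groups on $\cX$ and on $\Lambda$ at a nondegenerate geodesic \cite{CJM2}. Lu \cite{Lu} proved the shifting theorems on $\Lambda$ and the splitting lemmas on $\cX$ in general. He deforms $L$ into a Lagrangian that is smooth along the zero section, shows that the critical groups survive the deformation, and applies two abstract splitting theorems, one for each topology \cite{Lu13,Ji}. He later obtained the splitting lemma for $\cL$ itself on $\Lambda$ \cite{Lu16}. We shall get the results for both topologies from one elementary construction.

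\medskip
\noindent{\bf Notation.} The open ball of radius $r$ about $0$ in a normed space $E$ is $\bB_r(E)$, and $\K$ is an Abelian group. If a function $\Phi$ equals $c$ on a compact set $P$, its critical groups at $P$ are
$$
C_*(\Phi,P;\K)=H_*(A,A\setminus P;\K),\qquad A=\{\Phi\le c\}.
$$
The groups obtained from $A=\{\Phi<c\}\cup P$ are written $C^<_*(\Phi,P;\K)$. By excision, both depend only on the germ of $\Phi$ along $P$.

Choose a Riemannian metric $g$ on $M$. For vector fields along $\gamma_0$, let $\dot u$ be the covariant derivative, and put
\begin{equation}\label{e:inner}
\langle u,v\rangle=\int_0^1u\cdot v\,dt+\int_0^1\dot u\cdot\dot v\,dt,\qquad \EXP(u)(t)=\exp_{\gamma_0(t)}u(t).
\end{equation}
The norm of this inner product is $\|\cdot\|$.

\subsection{The case $N=M_0\times M_1$}\label{s:1.1}

As in \cite{Lu}, take $g$ so that $M_i$ is totally geodesic near $\gamma_0(i)$ for $i=0,1$. Then $\EXP$ is a chart of $\Lambda$ defined near $0$ in $H=T_{\gamma_0}\Lambda$. Let $f=\cL\circ\EXP$, and let $X$ be the space of $C^1$ elements of $H$, with the $C^1$ norm.

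The following objects are constructed in Lemma~\ref{l:h}. The Hessian of $f|_X$ at $0$ is represented by a self-adjoint Fredholm operator $B$ on $H$. Its negative, null and positive spaces give an orthogonal decomposition
$$
H=H^-\oplus H^0\oplus H^+,\qquad u=u^-+u^0+u^+ .
$$
The spaces $H^-$ and $H^0$ lie in $X$. Their dimensions $m^-$ and $m^0$, the {\bf Morse index} and the {\bf nullity}, are finite. Put $W=H^+\oplus H^-$. There is a unique germ of a $C^{k-2}$ map $h:(H^0,0)\to(W\cap X,0)$ such that
\begin{equation}\label{e:h}
\nabla f(z+h(z))\in H^0 .
\end{equation}
The reduced functional is $\cL^\circ(z)=f(z+h(z))$. Finally, put
$$
Q_1(u)=\|u^+\|^2-\|u^-\|^2,\qquad Q_2(u)=\tfrac12\langle Bu^+,u^+\rangle-\|u^-\|^2 .
$$

\begin{theorem}[Splitting]\label{t:split}
Let $Q$ be $Q_1$ or $Q_2$. There are $\delta>0$, $b>1$ and a function $\lambda:\bB_\delta(H)\to[1/b,b]$ such that
\begin{equation}\label{e:psi}
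\psi(u)=u^0+h(u^0)+\lambda(u)\,u^++\lambda(u)^{-1}u^-
\end{equation}
is a homeomorphism of $\bB_\delta(H)$ onto an open neighborhood $U$ of $0$ in $H$, and
$$
\cL\circ\EXP\circ\psi(u)=Q(u)+\cL^\circ(u^0).
$$
It restricts to a homeomorphism $\bB_\delta(H)\cap X\to U\cap X$ for the $C^1$ topology.
\end{theorem}

\begin{theorem}[Shifting]\label{t:shift}
The inclusion $\cX\subset\Lambda$ induces an isomorphism $C_*(\cL|_\cX,\gamma_0;\K)\to C_*(\cL,\gamma_0;\K)$, and likewise for $C^<_*$. If the critical point $\gamma_0$ is isolated, then for every $q$
$$
C_q(\cL,\gamma_0;\K)\cong C_{q-m^-}(\cL^\circ,0;\K).
$$
\end{theorem}

\subsection{The case $N=\triangle_M$}

The circle acts on $\Lambda$ and on $T\Lambda$ by $(s\cdot\gamma)(t)=\gamma(s+t)$. Let $\cO=S^1\cdot\gamma_0$, and let $\Gamma$ be the finite stabilizer of $\gamma_0$. In this case $H$ denotes the orthogonal complement of $\dot\gamma_0$ in $T_{\gamma_0}\Lambda$. With this change we define $f,X,B,H^\pm,H^0,m^-,m^0,h,\cL^\circ,Q_i$ as above.

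The map $[s,u]\mapsto s\cdot u$ identifies $S^1\times_\Gamma H$ with the normal bundle $N\cO$, and $S^1\times_\Gamma X$ with the bundle $XN\cO$ of its $C^1$ elements. We use the standard tubular neighborhood \cite{GM2,Kl}, which does not involve $F$: for small $\varepsilon$, the map $[s,u]\mapsto s\cdot\EXP(u)$ is a homeomorphism of $N\cO(\varepsilon)=S^1\times_\Gamma\bB_\varepsilon(H)$ onto an open neighborhood of $\cO$. We call it $\EXP$ too. On $C^1$ elements it is also a homeomorphism for the $C^1$ topology, since the foot point depends continuously on the curve and $\exp$ is inverted pointwise.

\begin{theorem}[Splitting]\label{t:splitO}
Theorem~\ref{t:split} holds on $H$, with $\Gamma$-equivariant maps $h$ and $\psi$. The bundle map $\mathfrak h[s,z]=[s,h(z)]$ is $C^1$. The map $\Upsilon[s,u]=[s,\psi(u)]$ is a fiber-preserving $S^1$-equivariant homeomorphism of $N\cO(\delta)$ onto an open neighborhood of the zero section, and
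$$
\cL\circ\EXP\circ\Upsilon[s,u]=Q(u)+\cL^\circ(u^0).
$$
It restricts to a homeomorphism, for the $C^1$ topology, between the intersections of these two sets with $XN\cO$.
\end{theorem}

\begin{theorem}[Shifting]\label{t:shiftO}
The inclusion $\cX\subset\Lambda$ induces an isomorphism $C_*(\cL|_\cX,\cO;\K)\to C_*(\cL,\cO;\K)$, and likewise for $C^<_*$. If the critical orbit $\cO$ is isolated and $\K$ is a field whose characteristic is zero or prime to $|\Gamma|$, then
$$
C_q(\cL,\cO;\K)\cong D_q^{\,\Gamma}\oplus D_{q-1}^{\,\Gamma},
$$
where the superscript denotes invariants and
$$
D_q=H_{m^-}(H^-,H^-\setminus\{0\};\Z)\otimes C_{q-m^-}(\cL^\circ,0;\K).
$$
If $m^0=0$, then for every $\K$ one has $C_q(\cL,\cO;\K)\cong H_q({\bf H}^-,{\bf H}^-\setminus\cO;\K)$, where ${\bf H}^-=S^1\times_\Gamma H^-$. This is $H_q(S^1;\K)$ if also $m^-=0$.
\end{theorem}

Theorems~\ref{t:shift} and \ref{t:shiftO} contain the shifting theorems \cite[Theorems 1.4, 1.7]{Lu}. They also contain \cite[Theorem 1.5(v)]{Lu}, which is stated there for fields and isolated orbits. Theorems~\ref{t:split} and \ref{t:splitO} with $Q=Q_2$ contain the splitting lemmas \cite[Theorems 1.3, 1.6]{Lu}. With $Q=Q_1$ they give the normal forms of \cite{Lu16} for our two boundary conditions. The remaining assertions of \cite[Theorems 1.2, 1.5]{Lu} concern the modified Lagrangian. We do not need them, but we recover them in Appendix~\ref{s:app}.

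\subsection{An iteration theorem}

Put $\varphi_m(\gamma)(t)=\gamma(mt)$. Formula \eqref{e:psi} also yields \cite[Theorems 1.9, 1.10]{Lu}. (In formula (1.25) of that paper invariants are meant on both sides, as in its proof.)

\begin{theorem}\label{t:iter}
Let $\cO$ and $\varphi_m(\cO)$ be isolated critical orbits of equal nullity.
\begin{description}
\item[(i)] The groups $C_q(\cL^\circ,0;\K)$ belonging to $\gamma_0$ and to $\varphi_m(\gamma_0)$ are isomorphic. So are their subgroups of invariants under the respective stabilizers.
\item[(ii)] If the Morse indices are equal too, then $\varphi_m$ induces an isomorphism $C_*(\cL,\cO;\K)\to C_*(\cL,\varphi_m(\cO);\K)$, and likewise for $C^<_*$.
\end{description}
\end{theorem}

Lu goes on to deduce from these statements a criterion for local minima and a Finsler version of a theorem of Bangert and Klingenberg \cite[Theorems 1.8, 1.11]{Lu}. We do not repeat those applications.

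\subsection{Basic idea of the proof}

For $w\in W$ put
$$
S_\lambda w=\lambda w^++\lambda^{-1}w^-,\qquad Rw=w^+-w^- .
$$
We show that $G_z(w)=f(z+h(z)+w)-\cL^\circ(z)$ satisfies
\begin{equation}\label{e:saddle}
\|\nabla G_z(w)\|\le C\|w\|,\qquad \langle\nabla G_z(w),Rw\rangle\ge\kappa\|w\|^2
\end{equation}
near the origin, with constants $C,\kappa>0$. Then $G_z$ increases strictly along each hyperbola $\lambda\mapsto S_\lambda w$, and we define $\lambda$ by $G_z(S_\lambda w)=Q(w)$. The point is that \eqref{e:saddle} alone confines $\lambda$ to a compact interval. A bounded scalar factor respects the $C^1$ norm as well as the $H^1$ norm, so the two topologies need no separate treatment. The uniqueness of $\lambda$ takes care of all symmetries.

Several ingredients have precedents. Chang \cite[Chapter I, \S5]{Ch} proves the splitting lemma for $C^2$ functionals by moving points along the flow lines of the Hessian, using a second order expansion that fails here. Duc, Hung and Khai \cite{DHK} prove a nonsmooth Morse lemma by radial rescalings, and their method underlies \cite{Lu13}. At a nondegenerate point, the second inequality of \eqref{e:saddle} with $B$ in place of $R$ is due to Abbondandolo and Schwarz \cite{AS}, and to \cite{CJM2} for Finsler metrics. The reflection $R$ serves as a gradient-like field in \cite{ACS}, for example. The strong convergence of Hessians and the weak compactness argument in Lemma~\ref{l:key} follow ideas of \cite{AS,Lu13}. Lemma~\ref{l:h} is known \cite{CJM1,Lu}, and the homological arguments of Sections~\ref{s:shift} and \ref{s:iter} are the classical ones \cite{GM1,GM2,MW}. What we add is Lemma~\ref{l:rescale}, together with the observation that it reduces everything to Lemma~\ref{l:key}.

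\medskip
\noindent{\bf Organization of the paper.} Section~\ref{s:rescale} contains the rescaling lemma and Section~\ref{s:energy} the estimate. The splitting theorems follow in Section~\ref{s:split} and the shifting theorems in Section~\ref{s:shift}. Section~\ref{s:iter} and Appendix~\ref{s:app} are supplements.

\section{A rescaling lemma}\label{s:rescale}

In this section $W=H^+\oplus H^-$ is any orthogonal sum of Hilbert spaces and $Z$ is a metric space. Call a continuous function $G:Z\times\bB_r(W)\to\R$ a {\bf saddle} if each $G_z=G(z,\cdot)$ is $C^1$, vanishes at $0$, and satisfies \eqref{e:saddle} with constants independent of $z$.

\begin{lemma}\label{l:rescale}
For any two saddles $G,Q$ there is $b>1$ with the following properties.
\begin{description}
\item[(i)] For $z\in Z$ and $0<\|w\|<r/b$, exactly one number $\lambda=\lambda(z,w)>0$ satisfies $\|S_\lambda w\|<r$ and $G_z(S_\lambda w)=Q_z(w)$. It lies in $[1/b,b]$.
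\item[(ii)] Put $\lambda(z,0)=1$. Then $\Theta(z,w)=(z,S_{\lambda(z,w)}w)$ maps $Z\times\bB_{r/b^2}(W)$ homeomorphically onto an open subset of $Z\times W$.
\item[(iii)] Let $Y$ be a normed space, continuously included in $W$, on which $w\mapsto w^\pm$ are bounded operators. Then $\Theta$ and $\Theta^{-1}$ preserve $Z\times Y$ and are continuous for its topology.
\end{description}
\end{lemma}

\begin{proof}
Write $w=x+y$ with $x\in H^+$ and $y\in H^-$. Integrating the second inequality of \eqref{e:saddle} along rays gives $G_z(x)\ge\frac\kappa2\|x\|^2$ and $G_z(y)\le-\frac\kappa2\|y\|^2$. By the first inequality,
$$
G_z(x+y)\ge G_z(x)-C\|y\|(\|x\|+\|y\|)\ge\tfrac\kappa4\|x\|^2-(C+C^2/\kappa)\|y\|^2 ,
$$
and there is a symmetric upper bound. So for some $b>1$
\begin{equation}\label{e:trap}
b^{-1}\|x\|^2-b\|y\|^2\le G_z(x+y)\le b\|x\|^2-b^{-1}\|y\|^2,
\end{equation}
and the same bounds hold for $Q$. For $\|w\|<r/b$ they give
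$$
G_z(S_{1/b}w)\le b^{-1}\|x\|^2-b\|y\|^2\le Q_z(w)\le b\|x\|^2-b^{-1}\|y\|^2\le G_z(S_bw).
$$
Hence a solution $\lambda\in[1/b,b]$ exists. The set $\{\lambda>0:\|S_\lambda w\|<r\}$ is an interval, because $\|S_\lambda w\|^2$ is convex in $\lambda$. On this interval, for $w\ne0$,
$$
\lambda\frac{d}{d\lambda}G_z(S_\lambda w)=\langle\nabla G_z(S_\lambda w),RS_\lambda w\rangle>0 .
$$
This proves (i).

On $\{w\ne0\}$ the function $\lambda$ has a closed graph and takes values in a compact interval, so it is continuous. It is then continuous for the finer topology of $Z\times Y$ as well. Thus $\Theta$ is continuous for both topologies where $w\neq0$. It is also continuous where $w=0$, because the operators $S_\lambda$ with $\lambda\in[1/b,b]$ are uniformly bounded on $W$ and on $Y$.

Exchanging $G$ and $Q$ gives a map $\Theta'$ on $Z\times\bB_{r/b}(W)$ with the same properties. If $w$ and $w'=S_\lambda w$ both lie in $\bB_{r/b}(W)$, then by (i) each of the equations $\Theta(z,w)=(z,w')$ and $\Theta'(z,w')=(z,w)$ is equivalent to $G_z(w')=Q_z(w)$. So $\Theta$ maps $Z\times\bB_{r/b^2}(W)$ onto the open set $\Theta'^{-1}(Z\times\bB_{r/b^2}(W))$, with inverse $\Theta'$.
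\end{proof}

\section{The energy functional in the exponential chart}\label{s:energy}

We treat the two cases together. Using parallel orthonormal frames over arcs of $I$, we regard vector fields along $\gamma_0$ as $\R^n$-valued functions, where $n=\dim M$. Two such frames differ by a constant orthogonal matrix, so the choice does not matter. For $|x|\le\rho$, with $\rho$ small, put
$$
\phi(t,x)=\exp_{\gamma_0(t)}x,\quad \sigma=-(\partial_x\phi)^{-1}\partial_t\phi,\quad
\ell(t,x,v)=L\bigl(\phi,\partial_x\phi\,(v-\sigma)\bigr).
$$
Write $Du=(u,\dot u)$, and let $\ell'$ and $\ell''$ be the gradient and the Hessian of $\ell$ in $(x,v)$. Then
$$
f(u)=\int_0^1\ell(t,Du)\,dt,\qquad\langle\nabla f(u),\eta\rangle=\int_0^1\ell'(t,Du)\cdot D\eta\,dt .
$$
The function $\ell$ is $C^1$, and it is $C^{k-1}$ off the graph $\Sigma=\{v=\sigma(t,x)\}$. By homogeneity of $L$ and compactness, there are $\alpha,C>0$ such that off $\Sigma$
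\begin{equation}\label{e:growth}
|\ell_{xx}|\le C(1+|v|)^2,\qquad|\ell_{xv}|\le C(1+|v|),\qquad\alpha\le\ell_{vv}\le C .
\end{equation}
Since $\sigma(t,0)=-\dot\gamma_0(t)\ne0$, we may shrink $\rho$ so that $|\sigma|$ has a positive lower bound. In particular $\ell$ is $C^{k-1}$ near $x=v=0$. Below, $C$ may change from line to line.

The first lemma only constructs the objects that appear in the theorems.

\begin{lemma}\label{l:h}
The operator $B$ and the map $h$ exist and have the properties stated in Section~\ref{s:1.1}. Moreover $dh(0)=0$, and the projections $u\mapsto u^0,u^\pm$ are bounded operators on $X$.
\end{lemma}

\begin{proof}
Put $\zeta=0$ in the first case and $\zeta=\dot\gamma_0$ in the second. For a pair $p=(p_0,p_1)$ of $L^2$ vector fields, the functional $\eta\mapsto\int p\cdot D\eta$ on $T_{\gamma_0}\Lambda$ is represented by a vector $Jp+\mu\zeta$, where $Jp\in H$ and $\mu\in\R$ depend linearly and continuously on $p$. In the weak sense,
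\begin{equation}\label{e:dBR}
\frac{d}{dt}\Bigl(\frac{d}{dt}Jp-p_1\Bigr)=Jp-p_0+\mu(\zeta-\ddot\zeta).
\end{equation}
So $\frac d{dt}Jp-p_1$ is continuous on $I$. Hence $J$ maps continuous pairs into $X$, and it does so boundedly by the closed graph theorem. It follows that $\nabla f(u)=J\ell'(\cdot,Du)$ is a $C^{k-2}$ map from a neighborhood of $0$ in $X$ to $X$. Its derivative at $0$ is the restriction of the self-adjoint operator $Bu=J(\ell''(\cdot,0)Du)$ on $H$.

Since $\ell_{vv}\ge\alpha$ and the inclusion $H\subset C^0$ is compact, $B$ is a compact perturbation of a coercive operator. So it is Fredholm, and $H^-\oplus H^0$ is spanned by finitely many eigenvectors. If $u\in H$ and $Bu+\nu u\in X$ for some $\nu\ge0$, then by \eqref{e:dBR} the field $(\ell_{vv}(\cdot,0)+\nu)\dot u$ is continuous, and so $u\in X$. Therefore $H^-\oplus H^0\subset X$, which makes the projections bounded on $X$, and $B$ is an automorphism of $W\cap X$. The implicit function theorem in $X$ now gives $h$, and $dh(0)=0$ because $B$ vanishes on $H^0$.
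\end{proof}

\begin{lemma}\label{l:key}
There are $r,\kappa,C>0$ such that for all $a\in\bB_r(X)$ and $w\in\bB_r(W)$,
$$
\|\nabla f(a+w)-\nabla f(a)\|\le C\|w\|,\qquad\langle\nabla f(a+w)-\nabla f(a),Rw\rangle\ge\kappa\|w\|^2 .
$$
\end{lemma}

\begin{proof}
Let $r$ be small. For almost every $t$, the point $Da(t)+sDw(t)$ lies on $\Sigma$ for at most one $s\in[0,1]$. Indeed, $\sigma$ is Lipschitz in $x$, so two such values would give $|\dot w(t)|\le C|w(t)|$. Then $|\dot a(t)+s\dot w(t)|\le Cr$, contrary to the lower bound for $|\sigma|$. We may therefore integrate $\ell''$ along this segment, and we obtain $\nabla f(a+w)-\nabla f(a)=B_{a,w}w$, where
$$
\langle B_{a,w}\xi,\eta\rangle=\int_0^1{\sf A}\,D\xi\cdot D\eta\,dt,\qquad{\sf A}(t)=\int_0^1\ell''\bigl(t,Da(t)+sDw(t)\bigr)\,ds .
$$
By \eqref{e:growth}, the self-adjoint operators $B_{a,w}$ on $H$ satisfy
\begin{equation}\label{e:garding}
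\|B_{a,w}\|\le C,\qquad\langle B_{a,w}\xi,\xi\rangle\ge\alpha\|\xi\|^2-C\|\xi\|_\infty\|\xi\| .
\end{equation}
This proves the first inequality.

Suppose that the second fails for all $r$ and $\kappa$. Then there are $a_j\to0$ in $X$ and nonzero $w_j\to0$ in $W$ such that $B_j=B_{a_j,w_j}$ and $e_j=w_j/\|w_j\|$ satisfy $\limsup\langle B_je_j,Re_j\rangle\le0$. Pass to a subsequence along which $e_j$ converges weakly to some $e\in W$, and $\dot w_j\to0$ almost everywhere under a common $L^2$ majorant. For each $\xi\in H$, dominated convergence and \eqref{e:growth} give $({\sf A}_j-\ell''(\cdot,0))D\xi\to0$ in $L^1\times L^2$. Hence $B_j\xi\to B\xi$ in $H$.

The vectors $d_j=e_j-e$ tend weakly to $0$. So $\|d_j\|_\infty\to0$ and $\|d_j\|^2\to1-\|e\|^2$. Also $Rd_j-d_j=-2d_j^-\to0$, as $\dim H^-<\infty$. Consequently
\begin{align*}
\langle B_je_j,Re_j\rangle&=\langle B_j(e+d_j),Re+d_j\rangle+o(1)\\
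&=\langle Be,Re\rangle+\langle B_jd_j,d_j\rangle+o(1)\\
&\ge\langle Be^+,e^+\rangle-\langle Be^-,e^-\rangle+\alpha(1-\|e\|^2)+o(1).
\end{align*}
The cross terms disappear because $B_je$ and $B_jRe$ converge in norm, and the last step uses \eqref{e:garding}. The three numbers $\langle Be^+,e^+\rangle$, $-\langle Be^-,e^-\rangle$ and $\alpha(1-\|e\|^2)$ are nonnegative and cannot all vanish. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{t:split}, \ref{t:splitO}}\label{s:split}

Let $Z$ be a ball about $0$ in $H^0$ on which $a=z+h(z)$ lies in $\bB_r(X)$. Put $G_z(w)=f(a+w)-f(a)$ for $w\in\bB_r(W)$. By \eqref{e:h}, the gradient $\nabla G_z(w)$ is the orthogonal projection of $\nabla f(a+w)-\nabla f(a)$ to $W$. So $G$ is a saddle by Lemma~\ref{l:key}. The forms $Q_1$ and $Q_2$ are saddles too, independent of $z$.

Apply Lemma~\ref{l:rescale} with $Y=W\cap X$. Follow $\Theta$ by the map $(z,w)\mapsto z+h(z)+w$, which is a homeomorphism onto an open set for both topologies. The composition has the form \eqref{e:psi} and satisfies $f\circ\psi(u)=Q(u)+\cL^\circ(u^0)$. Restricting it to a small ball proves Theorem~\ref{t:split}.

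In the closed case $\Gamma$ acts isometrically on $H$ and on $X$, and it preserves $f$. So it commutes with $\nabla f$, with $B$ and with the projections. By uniqueness, $h$ is equivariant and $\lambda$ is invariant. Hence $\psi$ is equivariant, and ${\rm id}_{S^1}\times\psi$ descends to the required map $\Upsilon$.

It remains to see that $\mathfrak h$ is $C^1$. For $u\in H^0$, equation \eqref{e:dBR} with $Jp=Bu=0$ shows that $\ell_{vv}(\cdot,0)\dot u$ is $C^1$, so $u$ is $C^2$. Now take $p=\ell'(\cdot,Da)$ with $a=z+h(z)$, so that $Jp\in H^0$. Then \eqref{e:dBR} shows that $p_1=\ell_v(\cdot,a,\dot a)$ is $C^1$ and depends continuously on $z$ in the $C^1$ norm. Since $\ell_{vv}$ is invertible, $\dot a$ is a $C^1$ function of $(t,a,p_1)$. Thus
\begin{equation}\label{e:C2}
\hbox{$z$ and $h(z)$ are $C^2$, and $z\mapsto h(z)$ is continuous in the $C^2$ norm.}
\end{equation}
So both partial derivatives of $(s,z)\mapsto s\cdot h(z)$ exist and are continuous for the $C^1$ topology. This proves Theorem~\ref{t:splitO}.\hfill$\Box$

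\section{Proofs of Theorems~\ref{t:shift}, \ref{t:shiftO}}\label{s:shift}

\noindent{\bf Step 1.} {\it Reduction to finite dimensions.} Take $Q=Q_1$, and put
$$
V=\bB_\delta(H^0\oplus H^-),\qquad\mathfrak f(z+y)=\cL^\circ(z)-\|y\|^2\quad(z\in Z,\ y\in H^-).
$$
The homotopy $u\mapsto u^0+u^-+(1-t)u^+$ is continuous for both topologies and does not increase $f\circ\psi$. It sends no nonzero point of $\{f\circ\psi\le c\}$ to $0$, because $f\circ\psi(u)=c+\|u\|^2$ on $H^+$. So it deformation retracts the pairs that define $C_*$ and $C^<_*$ for $f\circ\psi$ onto those for $\mathfrak f|_V$.

In the first case it follows that $\EXP\circ\psi:V\to\cX$ and its composition with $\cX\subset\Lambda$ both induce isomorphisms of critical groups. Hence so does $\cX\subset\Lambda$. In the closed case the homotopy is $\Gamma$-equivariant, and the same argument applies to
\begin{equation}\label{e:model}
\EXP\circ\Upsilon:S^1\times_\Gamma V\to\cX\subset\Lambda .
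\end{equation}
This proves the first assertion of each theorem. If $m^0=0$, then $\mathfrak f\le c$ everywhere, which gives the last assertions of Theorem~\ref{t:shiftO}.

\medskip
\noindent{\bf Step 2.} {\it If $\gamma_0$, respectively $\cO$, is isolated, then $0$ is an isolated critical point of $\cL^\circ$.} Let $z$ be a small critical point of $\cL^\circ$, and put $a=z+h(z)$ and $\gamma=\EXP(a)$. By \eqref{e:h} we have $\nabla f(a)=\nabla\cL^\circ(z)=0$. In the first case $\gamma$ is thus critical for $\cL$, and so $z=0$.

In the closed case $d(\cL\circ\EXP)(a)=\mu\langle\zeta,\cdot\rangle$ on $T_{\gamma_0}\Lambda$ for some $\mu\in\R$, where $\zeta=\dot\gamma_0$. By \eqref{e:C2} the loop $\gamma$ is $C^2$, so $s\mapsto s\cdot\gamma$ is a differentiable path in $\Lambda$. In the chart, its velocity at $s=0$ is $\xi=\dot a-\sigma(\cdot,a)$. As $\cL$ is constant on this path, $\mu\langle\zeta,\xi\rangle=0$. When $z\to0$ we have $\xi\to\zeta$ uniformly, and hence $\langle\zeta,\xi\rangle=\int(\zeta-\ddot\zeta)\cdot\xi\,dt\to\|\zeta\|^2>0$. So $\mu=0$ and $\gamma$ is critical. Then $\gamma\in\cO$, which forces $a=0$ and $z=0$.

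\medskip
\noindent{\bf Step 3.} {\it The shift of degree.} We use the deformation lemma at an isolated critical point \cite[Lemmas 8.1--8.3]{MW}, only for the $C^2$ function $\cL^\circ$ of finitely many variables. It gives a neighborhood $Z'\subset Z$ of $0$ and a homotopy $\eta_t:Z'\to Z$ from the inclusion to a map into $\{\cL^\circ\le c\}$, which fixes the points of this sublevel set and does not increase $\cL^\circ$. (One follows the negative gradient flow down to the level $c$.) In $Z\times H^-$ consider
$$
A'=\{\cL^\circ\le c\}\times H^-\ \subset\ A=\{\mathfrak f\le c\}.
$$
Over $Z'$, the homotopy $\eta_t\times{\rm id}$ deforms $A$ into $A'$ within $A$, and it fixes $A'$. It sends no nonzero point to $0$, since the points of $A$ with $y=0$ lie in $A'$. By excision, the inclusion $(A',A'\setminus\{0\})\subset(A,A\setminus\{0\})$ is an isomorphism in homology. The first pair is the product of $(\{\cL^\circ\le c\},\{\cL^\circ\le c\}\setminus\{0\})$ and $(H^-,H^-\setminus\{0\})$. So Step 1 and the K\"unneth formula give, in both cases and for every $\K$,
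\begin{equation}\label{e:D}
C_q(f,0;\K)\cong H_q(A,A\setminus\{0\};\K)\cong D_q ,
\end{equation}
with $D_q$ defined as in Theorem~\ref{t:shiftO}. This proves Theorem~\ref{t:shift}.

\medskip
\noindent{\bf Step 4.} {\it The orbit.} The isomorphisms \eqref{e:D} are $\Gamma$-equivariant, being induced by $\psi$, by inclusions and by the cross product. By \eqref{e:model} and excision, $C_*(\cL,\cO;\K)$ is the homology of the quotient of the pair $S^1\times(A,A\setminus\{0\})$ by the free action of $\Gamma$. The singular chains of the quotient are the coinvariants of those of the pair. Since $|\Gamma|$ is invertible in $\K$, averaging over $\Gamma$ gives
$$
C_q(\cL,\cO;\K)\cong H_q\bigl(S^1\times(A,A\setminus\{0\});\K\bigr)^\Gamma\cong D_q^{\,\Gamma}\oplus D_{q-1}^{\,\Gamma}.
$$
Here we used that rotations act trivially on $H_*(S^1)$. This proves Theorem~\ref{t:shiftO}.\hfill$\Box$

\section{Proof of Theorem~\ref{t:iter}}\label{s:iter}

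\noindent{\bf Step 1.} {\it Change of the inner product.} The preceding proofs remain valid if the first integral in \eqref{e:inner} is multiplied by a constant $\omega>0$. We check that $m^-$, $m^0$ and the $\Gamma$-module $C_*(\cL^\circ,0;\K)$ of an isolated orbit do not depend on $\omega$.

The Hessian form has $\dot\gamma_0$ in its kernel, so it descends to $T_{\gamma_0}\Lambda/\R\dot\gamma_0\cong H$. This settles $m^-$ and $m^0$. The spaces $H^-$ for two weights are invariant maximal negative subspaces of this quotient. So projection along $H^0\oplus H^+$ is an equivariant isomorphism between them.

Next let $\mathcal S,\mathcal S'$ be the slices $\EXP(\bB_\varepsilon(H))$ for the two weights. By the tubular neighborhood theorem, each curve of $\mathcal S$ near $\gamma_0$ is carried into $\mathcal S'$ by a unique small time shift, which depends continuously on the curve, and conversely. This gives a germ of homeomorphism $\mathcal S\to\mathcal S'$ that preserves $\cL$ and commutes with $\Gamma$. Hence the $\Gamma$-module $C_*(f,0;\K)$ is independent of $\omega$. By \eqref{e:D}, so is $C_*(\cL^\circ,0;\K)$.

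\medskip
\noindent{\bf Step 2.} {\it The splitting commutes with iteration.} Following \cite{GM2}, use $\omega=1$ at $\gamma_0$ and $\omega=m^2$ at $\varphi_m(\gamma_0)$. Mark the objects belonging to $\varphi_m(\gamma_0)$ with a hat. The linear map $(\iota u)(t)=u(mt)$ multiplies inner products by $m^2$, satisfies $\hat f\circ\iota=m^2f$, and maps $H$ onto the subspace of $\hat H$ fixed by the shift $1/m$. At a fixed point the gradient of the invariant function $\hat f$ is a fixed vector. Hence $\nabla\hat f\circ\iota=\iota\circ\nabla f$ and $\hat B\iota=\iota B$, so $\iota$ respects the three summands. The uniqueness of $\hat h$ and of $\hat\lambda$ now gives, near $0$,
$$
\hat h\circ\iota=\iota\circ h,\qquad\hat\cL^\circ\circ\iota=m^2\cL^\circ,\qquad\hat\psi\circ\iota=\iota\circ\psi .
$$

If the nullities agree, then $\iota:H^0\to\hat H^0$ is an isomorphism. It intertwines the two actions through the surjection $\hat\Gamma\to\Gamma$, $s\mapsto ms$. With Step 1 this proves (i). In the models \eqref{e:model}, the map $\varphi_m$ reads $[s,u]\mapsto[s/m,\iota u]$. If the indices agree too, this is a homeomorphism between neighborhoods of the zero sections, with inverse $[s,\iota u]\mapsto[ms,u]$, and it multiplies $\mathfrak f$ by $m^2$. This proves (ii).\hfill$\Box$

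\appendix
\section{Appendix: The modified Lagrangian}\label{s:app}

Here we recover the assertions of \cite[Theorems 1.2, 1.5]{Lu} about the auxiliary Lagrangian. As in that paper, $M$ is taken compact and $\gamma_0$, respectively $\cO$, is isolated.

\begin{proposition}
There is a $C^k$ Lagrangian $L^*\le L$ on $TM$ that satisfies \eqref{e:growth} in charts, equals $L$ where $L\ge2c/3$, and is reversible if $F$ is. Let $\cL^*$ be its action, and put $\cL^\tau=(1-\tau)\cL+\tau\cL^*$ for $\tau\in[0,1]$.
\begin{description}
\item[(i)] Theorems~\ref{t:split}--\ref{t:shiftO} hold for each $\cL^\tau$, with the same $h$ and $\cL^\circ$. The critical groups do not depend on $\tau$.
\item[(ii)] Some neighborhood of $\gamma_0$, respectively $\cO$, contains no other critical point of any $\cL^\tau$.
\item[(iii)] Each $\cL^\tau$ has a locally Lipschitz differential. It satisfies the Palais--Smale condition locally, and on all of $\Lambda$ when $N$ is closed.
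\end{description}
\end{proposition}

\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi(s)=1$ for $s\le c/3$ and $\chi(s)=0$ for $s\ge2c/3$. Fix $K$ with $|v|^2\le K-1$ on $\{L\le2c/3\}$. For $0<\epsilon<c/3$, let $\beta$ be a smooth convex nondecreasing function that is constant near $0$ and equals the identity on $[\epsilon,\infty)$. Put
$$
L^*=\beta(L)+\epsilon\,\chi(L)\,(|v|^2-K).
$$
This is $C^k$, since $\beta(L)$ and $\chi(L)$ are constant near the zero section. On $\{L\le c/3\}$ we have $L^*\le\beta(L)-\epsilon\le L$, and the fiberwise Hessian of $L^*$ is at least $2\epsilon$. On $\{L\ge c/3\}$ the difference $L^*-L$ is $\epsilon$ times a fixed nonpositive $C^k$ function with compact support. So $L^*$ has the stated properties when $\epsilon$ is small.

In our chart the Lagrangians of the $\cL^\tau$ are $C^1$, satisfy \eqref{e:growth} off $\Sigma$, and agree with $\ell$ near $x=v=0$. Apart from $S^1$-invariance, Sections~\ref{s:energy}--\ref{s:shift} used nothing else, and the model $\mathfrak f$ is the same for all $\tau$. This gives (i).

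Let $f^\tau=\cL^\tau\circ\EXP$ on $H$. Lemma~\ref{l:key} holds for $f^0$ and $f^1$, hence for all $f^\tau$ with common constants. So a critical point $z+h(z)+w$ of $f^\tau$ in a fixed small neighborhood of $0$ has $w=0$. Then $z$ is critical for $\cL^\circ$, and $z=0$. This gives (ii).

The regularity in (iii) is standard under \eqref{e:growth}; see \cite[\S3]{AS}. A Palais--Smale sequence is bounded in $H^1$, so a subsequence converges uniformly. If $N$ is closed, or if the sequence lies in a small closed ball of a chart, the subsequence is eventually represented in one chart adapted to $N$ by vectors $u_j$ converging weakly to some $u$. By \eqref{e:growth},
$$
\bigl(d\cL^\tau(u_j)-d\cL^\tau(u)\bigr)[u_j-u]\ge\alpha\|\dot u_j-\dot u\|_{L^2}^2-C\|u_j-u\|_\infty .
$$
The left side tends to $0$, so $u_j\to u$ in $H^1$.
\end{proof}

\end{document}
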